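# Martingales with bounded square function: a short proof of the sharp estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolyarov, Vasyunin, Zatitskiy and Zlotnikov proved that maximizing $\mathbb E f$ over martingales with bounded square function gives the same value as the corresponding problem on BMO, provided $f''$ is monotone or first increases and then decreases. They also solved the tail problem for martingales with constant square function. We give short proofs of both theorems and of the resulting sharp inequalities. The main tool is one inequality for distributions, valid both for martingales and for BMO functions. Apart from basic analysis and probability, we use only the rising sun lemma.

## 1. Results and background

Let $\varphi=(\varphi_n)_{n\ge0}$ be a real martingale with constant $\varphi_0$. Put $d_n=\varphi_n-\varphi_{n-1}$ and $S=S\varphi=(\sum_{n\ge1}d_n^2)^{1/2}$. If $S$ is bounded, then $\varphi_n\to\varphi_\infty$ almost surely and in $L^2$, and $\operatorname{Var}\varphi_\infty=\mathbb ES^2$. A martingale is *simple* if its $\sigma$-algebras are finite and it makes a bounded number of steps.

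For $\psi\in L^2[0,1]$, let $\|\psi\|_{\rm BMO}^2$ be the supremum of the variances of $\psi$ over subintervals of $[0,1]$. For measurable $f\ge0$ and $x^2\le y\le x^2+\varepsilon^2$, define

$$
\begin{aligned}
B_\varepsilon(x,y)&=\sup\{\mathbb Ef(\varphi_\infty):\ \varphi\text{ simple},\ \varphi_0=x,\ \mathbb E\varphi_\infty^2=y,\ S\varphi\le\varepsilon\},\\
b_\varepsilon(x,y)&=\sup\Big\{\int_0^1f(\psi):\ \int_0^1\psi=x,\ \int_0^1\psi^2=y,\ \|\psi\|_{\rm BMO}\le\varepsilon\Big\}.
\end{aligned}
$$

The function $\boldsymbol B(x,y,z)$ of [1] is $B_{\sqrt{1-z^2}}(x,y)$.

**Theorem A** ([1, Theorem 1.1, Lemma 1.8, Theorem 1.10]).

1. The nonincreasing rearrangement of $\varphi_\infty$ has BMO norm at most $\|S\varphi\|_\infty$. In particular, $B_\varepsilon\le b_\varepsilon$ for every $f\ge0$.
2. Let $f\ge0$ be $C^2$. Suppose that $f''$ is monotone, or that it is nondecreasing on $(-\infty,c]$ and nonincreasing on $[c,\infty)$ for some $c$. Then $B_\varepsilon=b_\varepsilon$.

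Write each $x\in[-1,1]$ as $x=\sin\alpha-\cos\alpha$ with $\alpha=\alpha(x)\in[0,\pi/2]$, and set

$$
\Psi(x)=\begin{cases}\frac12e^{x+1},&x\le-1,\\ 1-\frac12e^{-\alpha}\cos\alpha,&|x|\le1,\\ 1,&x\ge1.\end{cases}
$$

**Theorem B** ([1, Theorem 1.13]). For $f=\mathbf 1_{[0,\infty)}$ and $\varepsilon>0$,
$$B_\varepsilon(x,x^2+\varepsilon^2)=\Psi(x/\varepsilon).$$
This equals $b_\varepsilon(x,x^2+\varepsilon^2)$ whenever $|x|\ge\varepsilon$.

The formula printed in [1] is obtained by substituting $\rho=\sin(\alpha-\pi/4)$.

**Corollary C** ([1, Corollaries 1.11, 1.12, 1.14]). If $\varphi_0=0$ and $S\varphi\le1$, then for $1\le q\le2$, $0<\varepsilon<1$ and $\lambda>0$,
$$
\|\varphi_\infty\|_q\le1,\qquad \mathbb Ee^{\varepsilon\varphi_\infty}\le\frac{e^{-\varepsilon}}{1-\varepsilon},\qquad \mathbb P(\varphi_\infty\ge\lambda)\le\frac e2\,e^{-\lambda}.
$$
All constants, including the exponential rate in the tail bound, are sharp.

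### Previous proofs

These results are due to Stolyarov, Vasyunin, Zatitskiy and Zlotnikov [1, 2], and I know of no other proofs of Theorems A and B. Their proof of Theorem A rests on the theory of minimal locally concave functions [3] and on the computation of $b_\varepsilon$ by foliations [4, 5]. It then matches $B_\varepsilon$ with $b_\varepsilon$ on each type of domain in the foliation. Their proof of Theorem B takes $b_\varepsilon$ from [7], solves an auxiliary extremal problem, and glues the two functions by a further transcendental inequality. The BMO versions of the exponential and tail bounds come from [6] and [7].

### What is new

The contribution is the proof, which uses no result from [1–7].

- Inequality (1) below replaces the theory of locally concave functions.
- A single-crossing argument (Lemma 4) replaces the foliations and the cup equation. It reduces both extremal problems to one curve of distributions that does not depend on $f$. The integrability condition on $f'''$ assumed in [1] is not needed.
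- In Theorem B, one differentiation proves the upper bound in all regions at once. Lebesgue's theorem on monotone functions removes the regularity analysis from the lower bound.

Several ideas are borrowed. The rising sun lemma was applied to the $L^1$-based BMO norm in [8–10]. Stopping at a level and then integrating follows the pattern of Garsia's lemma [12]. Comparing distributions by sign changes goes back to Karlin and Novikoff [11]. Our extremal distributions are those of the known BMO optimizers [4, 6], and the small-step construction in Lemma 5 is a version of the splittings in [1, §3.2]. The function $\Psi$, the optimal jump in Section 5, and the idea of fixing the endpoint in Lemma 6 come from [1, §4.1].

## 2. One inequality for both classes

Call a random variable $X$ *admissible* if $\mathbb EX=0$, $\mathbb EX^2\le1$, and both $X$ and $-X$ satisfy
$$
\mathbb E(X-t)_+^2\le2\,\mathbb E(X-t)_+\qquad(t\ge-1).\tag{1}
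$$
With $s=t+1$, inequality (1) reads
$$
\mathbb E\big[(X-s)^2-1;\ X>s-1\big]\le0\qquad(s\ge0).\tag{2}
$$

We use the following form of F. Riesz's rising sun lemma ([8]; see also [10, Lemma 2.1]).

> If $\psi\in L^1[0,1]$ and $s\ge\int_0^1\psi$, there is an at most countable family of disjoint subintervals such that $\psi$ has mean $s$ on each of them and $\psi\le s$ almost everywhere outside their union.

**Lemma 1.** The following are admissible:

(a) $X=\varphi_\infty$, where $\varphi_0=0$ and $S\varphi\le1$;

(b) $X=\psi$ on the probability space $[0,1]$, where $\int_0^1\psi=0$ and $\|\psi\|_{\rm BMO}\le1$.

*Proof.* The moment conditions are clear, and both classes are symmetric. Fix $s\ge0$. It suffices to find an event $A$ that contains $\{X>s\}$ up to a null set and satisfies
$$\mathbb E[(X-s)^2-1;A]\le0.$$
Indeed, among all events containing $\{X>s\}$, this expectation is smallest for $\{X>s-1\}$.

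In case (b), take the union of the rising sun intervals.

In case (a), let $\tau=\inf\{n:\varphi_n>s\}\ge1$ and $A=\{\tau<\infty\}$. On $\{\tau=n\}$ we have $0<\varphi_n-s\le d_n$. By orthogonality,
$$
\mathbb E[(X-s)^2;\tau=n]=\mathbb E\Big[(\varphi_n-s)^2+\sum_{k>n}d_k^2;\ \tau=n\Big]\le\mathbb E[S^2;\tau=n]\le\mathbb P(\tau=n).
$$
Sum over $n$. ∎

**Lemma 2.** The nonincreasing rearrangement $\psi$ of an admissible $X$ satisfies $\|\psi\|_{\rm BMO}\le1$.

*Proof.* It suffices to consider intervals $J=[t_1,t_2]\subset(0,1)$. Put $a_-=\psi(t_2)$ and $a_+=\psi(t_1)$. If $a_+-a_-\le2$, the variance of $\psi$ on $J$ is at most $1$.

Otherwise, let $s$ be the point of $[a_-+1,a_+-1]$ closest to $0$, and put $w=(\psi-s)^2-1$. It suffices to show $\int_Jw\le0$. Note that $w\ge0$ outside $J$.

If $s=0$, then $\int_Jw\le\int_0^1w\le0$. If $s>0$, then $s=a_-+1$ and $w$ vanishes on $\{\psi=a_-\}$. Hence $\int_Jw\le\int_{\{\psi>s-1\}}w\le0$ by (2). The case $s<0$ is symmetric. ∎

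After translation and scaling, Lemmas 1(a) and 2 prove part 1 of Theorem A.

## 3. A curve of extremal distributions

Fix $\sigma\in(0,1]$ and define $p\in(0,1]$ by $p(2-p)=\sigma^2$. We introduce three kinds of random variables, each with mean $0$ and variance $\sigma^2$.

- Let $Z\ge0$ satisfy $\mathbb P(Z>r)=pe^{-r}$ for $r\ge0$. Put $U_\infty=Z-p$.
- For $0\le L<\infty$, let $U_L=Z-p$ on $\{Z\le L\}$. On $\{Z>L\}$, let $U_L$ equal $L-p$ or $L+2-p$ according to an independent fair coin. This preserves the first two moments on $\{Z>L\}$, because the standard exponential law and the uniform law on $\{0,2\}$ both have first moment $1$ and second moment $2$.
- For $p\le k\le2-p$, let $T_k$ be the mean-zero variable with values $-k$ and $\sigma^2/k$. The restriction on $k$ says that these values are at most $2$ apart.

In distribution, $U_0=T_p$ and $T_{2-p}=-U_0$. These laws and their reflections therefore form a curve
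$$
\mathcal C_\sigma:\qquad U_\infty\ \longrightarrow\ U_0=T_p\ \longrightarrow\ T_{2-p}=-U_0\ \longrightarrow\ -U_\infty,
$$
parametrized by a closed interval. Write
$$g_X(t)=\mathbb E(X-t)_+^2.$$
For each $t$, the value $g_Y(t)$ varies continuously as $Y$ runs along $\mathcal C_\sigma$. For $\pm U_L$, this follows by dominated convergence from $|U_L|\le Z+2$.

If $X$ has mean $0$ and variance $\sigma^2$, then
$$
g_X(t)+g_{-X}(-t)=\sigma^2+t^2.\tag{3}
$$

**Lemma 3.** If $X$ is admissible and $\mathbb EX^2\le\sigma^2$, then
$$
g_X(t)\le g_{U_\infty}(t)=\begin{cases}\sigma^2+t^2,&t\le-p,\\ 2pe^{-t-p},&t\ge-p.\end{cases}
$$

*Proof.* We always have $g_X(t)\le\sigma^2+t^2$. In particular, $g_X(-p)\le2p$. Inequality (1) says that $g_X+g_X'\le0$ on $[-1,\infty)$, so $e^tg_X(t)$ is nonincreasing on $[-p,\infty)$. ∎

If $\mathbb EX^2=\sigma^2$, applying the lemma to $-X$ and using (3) also gives $g_X\ge g_{-U_\infty}$.

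**Lemma 4.** Let $X$ be admissible with $\mathbb EX^2=\sigma^2$, and let $c\in\mathbb R$. There is $Y\in\mathcal C_\sigma$ such that
$$g_Y\ge g_X\ \text{ on }(-\infty,c],\qquad g_Y\le g_X\ \text{ on }[c,\infty).$$

*Proof.* We claim that for every $Y\in\mathcal C_\sigma$, the difference $D=g_Y-g_X$ has the following property:
$$
\text{there are no }s<t\text{ with }D(s)<0<D(t).\tag{4}
$$
By (3), replacing $(X,Y)$ with $(-X,-Y)$ replaces $D(t)$ with $-D(-t)$, which preserves (4). For $Y=U_\infty$ we have $D\ge0$. So we may assume that $Y=T_k$, or $Y=U_L$ with $L<\infty$. Let $a_-<a_+$ be the two largest atoms of $Y$.

- For $t\le a_-$, we have $g_Y(t)=\sigma^2+t^2$ if $Y=T_k$, and $g_Y(t)=g_{U_\infty}(t)$ if $Y=U_L$. In both cases $D(t)\ge0$.
- For $t\ge a_+$, we have $g_Y(t)=0$, so $D(t)\le0$.
- On $[a_-,a_+]$, the function $\sqrt{g_Y(t)}=\mathbb P(Y=a_+)^{1/2}(a_+-t)$ is affine. The function $\sqrt{g_X(t)}=\|(X-t)_+\|_2$ is convex by Minkowski's inequality. Thus $\sqrt{g_Y}-\sqrt{g_X}$ is concave on this interval and nonnegative at $a_-$. Once negative, it stays negative up to $a_+$.

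This proves (4).

Now consider the set of parameters for which $D\ge0$ on $(-\infty,c]$, and the set for which $D\le0$ on $[c,\infty)$. Both sets are closed, and by (4) they cover the parameter interval. The first contains $U_\infty$ and the second contains $-U_\infty$. By connectedness, they intersect. ∎

**Lemma 5.** Every $Y\in\mathcal C_\sigma$ is a limit in distribution of terminal values of simple martingales with $\varphi_0=0$, $S\le1$ and $\mathbb E\varphi_\infty^2=\sigma^2$.

*Proof.* We have $U_L\to U_\infty$ as $L\to\infty$, and $-T_k=T_{\sigma^2/k}$ in distribution. By symmetry, it therefore suffices to treat $U_L$ with $L<\infty$ and $T_k$ with $k\le\sigma$.

Put $u=-p$ in the first case and $u=-k$ in the second. Let $m\ge0$ be the midpoint of the two largest atoms $a_\pm$. If $m=0$, one fair step produces $Y$. Otherwise, take a large integer $N$ and put $\delta=m/N$ and $\kappa(s)=\min(s-u,1)$.

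*Construction.* Start at $0$. From the position $s=j\delta<m$, move up to $s+\delta$ with probability $\kappa(s)/(\kappa(s)+\delta)$. With the remaining probability, fall to $s-\kappa(s)=\max(u,s-1)$ and stop. On reaching $m$, make one fair step to $a_\pm$ and stop.

This is a simple martingale. Every step except the last has size $\delta$, and the last has size at most $1$. Hence $S^2\le1+m^2/N$.

If $Y=T_k$, then $m-u\le1$, so every fall lands at $u=a_-$. The terminal value has mean zero and lies in $\{a_-,a_+\}$, so it is distributed as $T_k$.

If $Y=U_L$, then $m=1-p+L$. For $0\le r\le L$, the probability of climbing to at least $1-p+r$ is
$$
\prod_{0\le j\delta<1-p+r}\Big(1+\frac{\delta}{\kappa(j\delta)}\Big)^{-1}\ \xrightarrow[N\to\infty]{}\ \exp\Big(-\int_0^{1-p+r}\frac{ds}{\kappa(s)}\Big)=pe^{-r}.
$$
A fall from below $1-p$ lands at $-p$, and a fall from $1-p+r$ lands at $r-p$. The mass reaching $m$ tends to $pe^{-L}$ and is split equally between $a_\pm$. So the terminal values converge in distribution to $U_L$. They are uniformly bounded, so their variances tend to $\sigma^2$.

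*Exact constraints.* Multiply these martingales by constants tending to $1$ so that $S\le1$ and $v:=\mathbb ES^2\le\sigma^2$. If $v<\sigma^2$, append a fair step of size
$$\pm\Big((1-S^2)\,\frac{\sigma^2-v}{1-v}\Big)^{1/2}.$$
The square function remains at most $1$, and the variance becomes exactly $\sigma^2$. The added step tends to $0$ in $L^2$. ∎

## 4. Proof of part 2 of Theorem A

If $y=x^2$, both sides equal $f(x)$. Otherwise, replace $f$ with $f(x+\varepsilon\,\cdot)$ to reduce to $x=0$, $\varepsilon=1$ and $y=\sigma^2\in(0,1]$. We show that
$$
b_1(0,\sigma^2)\ \le\ \sup_{Y\in\mathcal C_\sigma}\mathbb Ef(Y)\ \le\ B_1(0,\sigma^2)\ \le\ b_1(0,\sigma^2).\tag{5}
$$
The last inequality is part 1. The middle one follows from Lemma 5 and Fatou's lemma, since $f$ is continuous and nonnegative.

For the first, let $Q$ be the quadratic Taylor polynomial of $f$ at $c$, taking $c=0$ if $f''$ is monotone. Taylor's formula reads
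$$
f(s)=Q(s)+\frac12\int_c^\infty(s-t)_+^2\,df''(t)-\frac12\int_{-\infty}^c(t-s)_+^2\,df''(t).
$$
The measure $df''$ has constant sign on each half-line. For any $X$ with mean $0$ and variance $\sigma^2$, Tonelli's theorem and (3) give
$$
\mathbb Ef(X)=\mathbb EQ(X)+\frac12\int_c^\infty g_X(t)\,df''(t)+\frac12\int_{-\infty}^c\big(g_X(t)-\sigma^2-t^2\big)\,df''(t).\tag{6}
$$
The last two terms are the expectations of $(f-Q)(X)$ over $\{X>c\}$ and $\{X<c\}$. Neither is $-\infty$, because $f\ge0$. The term $\mathbb EQ(X)$ is the same for all such $X$.

By Lemma 1(b), every competitor $X$ for $b_1(0,\sigma^2)$ is admissible. Choose $Y=U_\infty$ if $f''$ is nondecreasing and $Y=-U_\infty$ if $f''$ is nonincreasing. In the remaining case, take $Y$ from Lemma 4. In every case the measure $(g_Y-g_X)\,df''$ is nonnegative, so (6) gives $\mathbb Ef(X)\le\mathbb Ef(Y)$. This proves (5). ∎

## 5. Proof of Theorem B

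By scaling, take $\varepsilon=1$. The conditions $S\le1$ and $\operatorname{Var}\varphi_\infty=1$ force $S=1$. So we must compute
$$
V(x)=\sup\{\mathbb P(\varphi_\infty\ge0):\ \varphi\text{ simple},\ \varphi_0=x,\ S\varphi=1\}.
$$

The function $\Psi$ is $C^1$ on $(-\infty,1)$. On $(-\infty,-1)$ we have $\Psi=\Psi'=\Psi''$, and on $(-1,1)$,
$$
\Psi'=\tfrac12e^{-\alpha}=\frac{1-\Psi}{\cos\alpha},\qquad\Psi''=-\frac{\Psi'}{\sin\alpha+\cos\alpha}.\tag{7}
$$

### Upper bound

Put $G(x,r)=\Psi(x/r)$ for $r>0$, and $G(x,0)=\mathbf 1_{\{x\ge0\}}$.

**Lemma 6.** For $x<1$ and $|d|\le1$,
$$G\big(x+d,\sqrt{1-d^2}\big)\le\Psi(x)+d\,\Psi'(x).$$

*Proof.* The function $\sqrt{1-d^2}-d$ is at least $1$ on $[-1,0]$ and decreases strictly from $1$ to $-1$ on $[0,1]$. Hence, for $x<1$,
$$
x+d\ge\sqrt{1-d^2}\iff x\ge-1\ \text{ and }\ d\ge\cos\alpha(x).\tag{8}
$$
When these conditions hold, $\Psi(x)+d\,\Psi'(x)=1+\frac12e^{-\alpha}(d-\cos\alpha)\ge1$, and we are done. When they fail and $|d|=1$, the left side of the claimed inequality is $0$, while the right side is at least $\Psi(x)-\Psi'(x)\ge0$.

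It remains to treat $|d|<1$ with $w:=(x+d)/\sqrt{1-d^2}<1$. For $h$ between $0$ and $d$, put
$$
\xi(h)=w\sqrt{1-h^2}-h,\qquad F(h)=\Psi(\xi(h))+h\,\Psi'(\xi(h)).
$$
Then $\xi(0)=w$ and $\xi(d)=x$, so the claim is $F(0)\le F(d)$.

The condition $\xi(h)<1$ means $w<\sqrt{(1+h)/(1-h)}$. It holds at $0$ and at $d$, hence between them. Similarly, $\xi(h)=-1$ for at most one $h$. Thus $F$ is continuous, and it is differentiable except possibly at that point. Since $\xi'=-(1+\xi h)/(1-h^2)$,
$$
F'(h)=-\frac{hK}{1-h^2},\qquad K=(\xi+h)\Psi'(\xi)+(1+\xi h)\Psi''(\xi).
$$
If $\xi<-1$, then $K=(1+\xi)(1+h)\Psi'(\xi)\le0$. If $|\xi|<1$, then (7) with $\alpha=\alpha(\xi)$ gives
$$
K=\frac{2\cos\alpha\,(h-\cos\alpha)}{\sin\alpha+\cos\alpha}\,\Psi'(\xi)\le0,
$$
because $\xi+h<\sqrt{1-h^2}$ and (8) force $h<\cos\alpha$. Therefore $hF'(h)\ge0$, and $F(d)\ge F(0)$. ∎

Let $\varphi$ be a competitor for $V(x)$, and put $r_n=(1-\sum_{k\le n}d_k^2)^{1/2}$. Then $G(\varphi_n,r_n)$ is a supermartingale. Indeed, where $r_n=0$ the process no longer moves, and where $\varphi_n\ge r_n$ it has its maximal value $1$. Elsewhere, apply Lemma 6 to the pair $(\varphi_n/r_n,\ d_{n+1}/r_n)$ and take conditional expectations.

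This supermartingale starts at $\Psi(x)$ and ends at $\mathbf 1_{\{\varphi_\infty\ge0\}}$. Hence $V\le\Psi$.

### Lower bound

Translating martingales shows that $V$ is nondecreasing. A single fair step $\pm1$ gives $V(-1)\ge\frac12$, and $V(x)=1$ for $x\ge1$.

For $x<-1$, use Lemma 5 with $\sigma=p=1$. The variable $U_L$ has an atom of mass $\frac12e^{-L}$ at $L+1$. If $L>-x-1$, the portmanteau theorem gives
$$V(x)\ge\mathbb P(x+U_L>0)\ge\tfrac12e^{-L}.$$
Letting $L\downarrow-x-1$ gives $V(x)\ge\Psi(x)$.

Finally, let $|x|<1$ and $0<h<1$. Start with a mean-zero step taking the values $\cos\alpha$ and $-h$. After the upward step, the position is $\sin\alpha$. A fair step $\pm\sin\alpha$ then finishes with $S=1$ and a nonnegative value. After the downward step, continue with any simple martingale whose square function equals $\sqrt{1-h^2}$. Optimizing this continuation gives
$$
1-V(x)\le\frac{\cos\alpha}{\cos\alpha+h}\Big(1-V\Big(\frac{x-h}{\sqrt{1-h^2}}\Big)\Big).\tag{9}
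$$

The function $\ell=-\log(1-V)$ is nondecreasing. It is finite on $[-1,1)$ by the upper bound. At each point of differentiability in $(-1,1)$, letting $h\downarrow0$ in (9) yields
$$\ell'\ge\frac1{\cos\alpha}=\big(-\log(1-\Psi)\big)'.$$
By Lebesgue's theorem on monotone functions, and since $V(-1)\ge\Psi(-1)$,
$$
\ell(x)\ge\ell(-1)+\int_{-1}^x\ell'\ge-\log(1-\Psi(x)).
$$
Hence $V=\Psi$ everywhere.

### Comparison with BMO

We have $1+t^2\le2e^{-1-t}$ for $t\le-1$, because $e^s\ge1+s+s^2/2$ for $s\ge0$. So Lemma 3 with $\sigma=1$ gives $g_X(t)\le2e^{-1-t}$ for every admissible $X$ and every real $t$. By Markov's inequality,
$$
\mathbb P(X\ge\lambda)\le\tfrac14\,g_X(\lambda-2)\le\tfrac12e^{1-\lambda}\qquad(\lambda\in\mathbb R).\tag{10}
$$
Together with Lemma 1(b) and part 1 of Theorem A, this gives
$$\Psi(x)=B_1(x,x^2+1)\le b_1(x,x^2+1)\le\min\big(1,\tfrac12e^{x+1}\big).$$
The two ends agree for $|x|\ge1$. ∎

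## 6. Proof of Corollary C

By Lemma 1(a), $X=\varphi_\infty$ is admissible. The martingale need not be simple.

First, $\|X\|_q\le\|X\|_2\le1$, with equality for a single fair step $\pm1$.

Next, take $\sigma=1$, so that $U_\infty+1$ is a standard exponential variable. Since $e^{\varepsilon s}=\frac{\varepsilon^3}{2}\int_{\mathbb R}(s-t)_+^2e^{\varepsilon t}\,dt$, Lemma 3 gives
$$\mathbb Ee^{\varepsilon X}\le\mathbb Ee^{\varepsilon U_\infty}=\frac{e^{-\varepsilon}}{1-\varepsilon}.$$
This is sharp by Lemma 5 and Fatou's lemma.

The tail bound is (10). By Theorem B, it is sharp for every $\lambda\ge1$. ∎
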